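\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the sweep-out estimate]{A short proof of the
sweep-out estimate in nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sabourau's theorem that a bounded domain of volume~$V$
in a complete $n$-manifold with nonnegative Ricci curvature carries a PL Morse
function whose level sets have volume at most $C_nV^{(n-1)/n}$. The proof rests
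on one inequality, obtained from a covering by balls and a formula for merging
functions. It uses no bisection of the domain and no isoperimetric inequality,
and it gives $C_n=9^{n+2}$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the following theorem, due independently to
Sabourau~\cite{Sab} and to Glynn-Adey and Liokumovich~\cite{GAL}, up to the
value of the constant.

\begin{theorem}\label{theo:minimal}
A closed Riemannian manifold~$M$ of dimension $n\geq 3$ with nonnegative Ricci
curvature contains a closed embedded minimal hypersurface~$S$, smooth outside a
set of Hausdorff dimension at most $n-8$, with
\[
\vol_{n-1}(S)\leq 9^{n+2}\,\vol_n(M)^{\frac{n-1}{n}}.
\]
\end{theorem}

The two-dimensional counterpart is classical; see \cite{BZ,CC,Cro}. For
$n\geq3$, min-max theory reduces the statement to the case $D=M$ of the next
estimate. This is the main theorem of~\cite[\S6]{Sab}, and our purpose is to
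simplify its proof.

\begin{theorem}\label{theo:main}
Let $D$ be a bounded domain in a complete Riemannian $n$-manifold~$M$ with
nonnegative Ricci curvature. Then some PL Morse function $f:D\to\R$ satisfies
\[
\sup_t\,\vol_{n-1}(f^{-1}(t))\leq 9^{n+2}\,\vol_n(D)^{\frac{n-1}{n}}.
\]
\end{theorem}

Here a \emph{PL Morse function} is a function which, for some triangulation
of~$D$, is affine on each simplex and injective on the set of vertices.

The proofs in \cite{Sab} and~\cite{GAL} both cut the domain repeatedly into two
parts of comparable volume, by means of a lemma of Colbois and
Maerten~\cite{CM}. In~\cite{Sab}, the process terminates because every cut is
pushed into the skeleton of a specially built complex with almost convex cells.
This step calls on minimizing chains, the monotonicity formula and the
isoperimetric inequality. In~\cite{GAL}, the pieces of small volume are handled
by a separate deformation argument based on the Federer--Fleming inequality.
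That paper produces families of cycles rather than functions, and it also
covers conformal classes, which we do not consider. It was adapted to domains
by Wang~\cite{Wang}. Chambers and Liokumovich~\cite{CL} showed how to replace
sweep-outs by Morse functions.

For $D=M$ there is an easy estimate for a Lipschitz function: by volume
comparison, the perimeter of a metric ball is at most that of a Euclidean ball
of the same volume (see~\cite{MJ}). This does not give a PL Morse function, and
it does not apply to a general domain, which may have tiny volume and still
contain a large metric sphere.

Our proof goes as follows. Write $\W(E)$ for the width of a compact set
$E\subset D$ and $w(r)$ for the supremum of the widths of the $r$-balls.
Covering $E$ by $r$-balls and sweeping them out one after another gives
\begin{equation}\label{eq:intro}
\W(E)\leq w(r)+4\cdot9^n\,\frac{\vol_n(E)}{r}.
\end{equation}
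We use this inequality twice. When $E$ is a ball of radius~$2r$, it gives a
recursion which bounds $w(r)$ by a dimensional constant times~$r^{n-1}$. When
$E=D$ and $r^n$ is comparable to $\vol_n(D)$, it gives the theorem. The
function behind~\eqref{eq:intro} is simply
\[
f=\min_i\,\max(f_i,u_i),
\]
where $f_i$ sweeps out the $i$-th ball and $u_i$ is a steep cut-off function
for that ball. Minima and maxima of PL functions are PL, so an arbitrary smooth
triangulation will do and no gluing construction is needed.

Several of the ideas are borrowed. Working at the scale $\vol_n(D)^{1/n}$ with
walls chosen by averaging comes from Guth's Euclidean width-volume
inequality~\cite{Guth}, where the walls form a lattice. Coverings by balls with
bounded multiplicity and small boundaries are used in~\cite[\S7]{GAL} for the
higher widths. Sweep-outs of pieces are concatenated in \cite[\S2]{GAL},
\cite[\S5]{Sab} and~\cite[\S4]{CL}, and an absorption argument like ours, with
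volumes in place of radii, concludes the proof in~\cite{Sab}. What we add is
the merging formula and the observation that \eqref{eq:intro} alone suffices.
No result from these papers is used below.

\medskip

As in~\cite{Sab}, bounded domains are compact $n$-submanifolds with piecewise
smooth, possibly empty, boundary. Piecewise smoothness is taken in the usual
sense: $D$ has a finite triangulation whose simplices are smoothly embedded
in~$M$. This always holds when $\partial D$ is smooth or empty
\cite[\S10]{Mun}. Balls $B(x,r)$ are closed balls of~$M$, and $\vol_k$ is the
$k$-dimensional Hausdorff measure. We assume $n\geq2$, since for $n=1$ it is
enough to sweep out the components of~$D$ in turn.

\section{PL cut-off functions}

This section fixes the notation and prepares the functions~$u_i$. The curvature
assumption plays no role in it.

Fix a smooth triangulation of~$D$. A function on~$D$ is \emph{PL} if it is
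affine on each simplex of some linear subdivision of this triangulation. We use
two textbook facts.
\begin{enumerate}
\item[(A)] Linear combinations, minima and maxima of finitely many PL functions
are PL.
\item[(B)] If $h:M\to\R$ is $L$-Lipschitz and $\eps>0$, there is a PL
function~$v$ on~$D$ with $|v-h|<\eps$, and with $|\nabla v|<L+\eps$ on each
$n$-simplex of the corresponding subdivision.
\end{enumerate}
For~(A), pass to a common subdivision and cut its simplices along the
hyperplanes where two of the functions agree. For~(B), first mollify~$h$, which
changes its values and its Lipschitz constant arbitrarily little~\cite{GW}.
Then interpolate linearly on subdivisions whose mesh tends to zero and whose
simplices do not degenerate. The interpolants converge uniformly together with
their first derivatives \cite[\S9]{Mun}.

\begin{definition}
The \emph{width} of a compact set $E\subset D$ is
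\[
\W(E)=\inf_f\,\sup_t\,\vol_{n-1}(E\cap f^{-1}(t)),
\]
the infimum being over all PL functions $f:D\to\R$. For $r>0$, put
\[
w(r)=\sup_{x\in M}\W(D\cap B(x,r)).
\]
\end{definition}

We begin with a crude bound, in which the constant may depend on~$D$.

\begin{lemma}\label{lem:crude}
The quantity $\Lambda=\sup_{r>0}\,w(r)/r^{n-1}$ is finite.
\end{lemma}

\begin{proof}
Take any PL Morse function~$f$. Each of its finitely many $n$-simplices~$\sigma$
is bi-Lipschitz to a Euclidean simplex through its parametrization. There,
$\sigma\cap B(x,r)\cap f^{-1}(t)$ becomes a subset of a hyperplane with diameter
at most a constant times~$r$. Summing over~$\sigma$, we get
\begin{equation}\label{eq:crude}
\vol_{n-1}(B(x,r)\cap f^{-1}(t))\leq A\,r^{n-1}
\end{equation}
with $A$ independent of $x$, $r$ and~$t$.
\end{proof}

The next lemma allows us to move a level set slightly.

\begin{lemma}\label{lem:usc}
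Let $Q$ be a compact subset of an $n$-simplex~$\sigma$ of a subdivision. Then
$\ell\mapsto\vol_{n-1}(Q\cap\ell^{-1}(0))$ is upper semicontinuous on the set
of affine functions on~$\sigma$ that are not identically zero.
\end{lemma}

\begin{proof}
Let $\ell_j\to\ell$. If $\ell$ is a nonzero constant, then $\ell_j$ has no zero
in~$\sigma$ for large~$j$. Otherwise, choose affine coordinates
$(y,z)\in\R^{n-1}\times\R$ with $\ell=z$. For large~$j$, the zero set
of~$\ell_j$ is the graph of an affine function $z=h_j(y)$, and $h_j\to0$. The
Riemannian area elements of these graphs converge uniformly to that of
$\{z=0\}$. Since $Q$ is closed,
$\limsup_j\mathbf 1_Q(y,h_j(y))\leq\mathbf 1_Q(y,0)$ for every~$y$. The
integrands are bounded and supported in a fixed compact set, so Fatou's lemma
gives the result.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $E\subset D$ be compact, let $x\in M$, and let $r,\eps>0$. There is a PL
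function~$u$ on~$D$ such that $u<0$ on $D\cap B(x,r/2)$, $u>1$ on
$D\setminus B(x,r)$, and
\[
\vol_{n-1}(E\cap u^{-1}(t))\leq\frac4r\,\vol_n(E\cap B(x,r))+\eps
\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Applying (B) to $\frac3r\,d(x,\cdot)-\frac74$, we obtain a PL function~$v$ with
$v<0$ on $D\cap B(x,r/2)$, $v>1$ on $D\setminus B(x,r)$, and
$|\nabla v|\leq4/r$. Put
\[
a(s)=\sum_\sigma\vol_{n-1}(E\cap\sigma\cap v^{-1}(s))
\qquad\text{and}\qquad
m=\frac4r\,\vol_n(E\cap B(x,r)),
\]
where $\sigma$ runs over the $n$-simplices of a subdivision on which $v$ is
affine. The coarea formula gives $\int_0^1a(s)\,ds\leq m$. Hence $a(s)\leq m$
for some $s\in(0,1)$ which is not the value of~$v$ at a vertex. By
Lemma~\ref{lem:usc}, we have $a\leq m+\eps$ on an interval
$[s,s+\delta]\subset(0,1)$ with $\delta>0$. Take $u=(v-s)/\delta$.
\end{proof}

\section{Merging along a covering by balls}

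We now prove~\eqref{eq:intro}. Curvature enters only through the
Bishop--Gromov inequalities
\begin{equation}\label{eq:BG}
\vol_n(B(x,9r))\leq9^n\vol_n(B(x,r)),
\qquad
\vol_n(B(x,r))\leq\omega_nr^n,
\end{equation}
where $\omega_n\leq2^n$ is the volume of the Euclidean unit ball.

\begin{proposition}\label{prop:merge}
For every compact set $E\subset D$ and every $r>0$,
\[
\W(E)\leq w(r)+4\cdot9^n\,\frac{\vol_n(E)}{r}.
\]
\end{proposition}

\begin{proof}
We may assume that $E$ is nonempty. Choose a maximal family $x_1,\dots,x_N$ of
points of~$E$ at mutual distances greater than~$r/2$, and write
$B_i=B(x_i,r)$. The balls $B(x_i,r/2)$ cover~$E$ and the balls $B(x_i,r/4)$ are
disjoint. If $y\in B_i$, then
\[
B(x_i,r/4)\subset B(y,5r/4)\subset B(x_i,9r/4),
\]
so by~\eqref{eq:BG} the ball $B(x_i,r/4)$ occupies at least a fraction $9^{-n}$
of $B(y,5r/4)$. Thus each point lies in at most $9^n$ of the~$B_i$, and
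\begin{equation}\label{eq:mult}
\sum_{i=1}^N\vol_n(E\cap B_i)\leq9^n\vol_n(E).
\end{equation}

Let $\eps>0$. For each~$i$, let $u_i$ be given by Lemma~\ref{lem:cutoff} with
center~$x_i$, and let $f_i:D\to\R$ be a PL function with
\[
\sup_t\,\vol_{n-1}(B_i\cap f_i^{-1}(t))\leq w(r)+\eps.
\]
After composing the~$f_i$ with increasing affine maps of~$\R$, we may assume
that their ranges are pairwise disjoint subsets of~$[0,1]$. By~(A), the
function
\[
f=\min_{1\leq i\leq N}\,\max(f_i,u_i)
\]
is PL. It is nonnegative because the~$f_i$ are. It is at most~$1$ on~$E$,
because at each point of~$E$ some~$u_i$ is negative. So only the levels
$t\in[0,1]$ meet~$E$.

Suppose that $y\in E$ and $f(y)=t$, and let $i$ realize the minimum at~$y$.
Either $u_i(y)=t$, or $u_i(y)<f_i(y)=t$. In the second case $u_i(y)<1$, so
$y\in B_i$. Therefore
\[
E\cap f^{-1}(t)\subset
\bigcup_{i=1}^N\big(B_i\cap f_i^{-1}(t)\big)\ \cup\
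\bigcup_{i=1}^N\big(E\cap u_i^{-1}(t)\big).
\]
The ranges of the~$f_i$ are disjoint, so at most one set in the first union is
nonempty. The second union is controlled by Lemma~\ref{lem:cutoff}
and~\eqref{eq:mult}. We obtain
\[
\vol_{n-1}(E\cap f^{-1}(t))\leq
w(r)+\eps+4\cdot9^n\,\frac{\vol_n(E)}{r}+N\eps.
\]
As $N$ does not depend on~$\eps$, the proposition follows.
\end{proof}

\section{Main theorem}

It remains to apply Proposition~\ref{prop:merge}, first to balls and then to
the whole domain.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply the proposition to $E=D\cap B(x,r)$ at the scale~$r/2$.
By~\eqref{eq:BG},
\[
w(r)\leq w(r/2)+8\cdot9^n\omega_n\,r^{n-1}.
\]
Dividing by $r^{n-1}$ and taking the supremum over~$r$ gives
$\Lambda\leq2^{1-n}\Lambda+8\cdot9^n\omega_n$. Since $n\geq2$ and $\Lambda$ is
finite by Lemma~\ref{lem:crude}, we conclude that
$\Lambda\leq16\cdot9^n\omega_n$.

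Next, apply the proposition to $E=D$, with $r$ defined by
$\omega_nr^n=\vol_n(D)$:
\[
\W(D)\leq\Lambda r^{n-1}+4\cdot9^n\omega_n\,r^{n-1}
\leq20\cdot9^n\omega_n^{1/n}\,\vol_n(D)^{\frac{n-1}{n}}.
\]
Put $b=9^{n+2}\vol_n(D)^{\frac{n-1}{n}}$. As $\omega_n^{1/n}\leq2$, we have
$\W(D)<b/2$. So there is a PL function~$g$ all of whose level sets have volume
less than~$b/2$.

Finally, we make the values at the vertices distinct. Fix a subdivision on
whose simplices $g$ is affine. For $f$ affine on the same simplices, put
\[
a(f,t)=\sum_\sigma\vol_{n-1}(\sigma\cap f^{-1}(t))\geq\vol_{n-1}(f^{-1}(t)),
\]
the sum being over the $n$-simplices. A point outside the $(n-2)$-skeleton lies
in at most two of them, so $a(g,t)<b$ for all~$t$. In particular, $g$ is
constant on no $n$-simplex. By Lemma~\ref{lem:usc}, the function~$a$ is upper
semicontinuous at every point~$(g,t)$. Let $I$ be a compact interval containing
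$g(D)$ in its interior. By compactness, every $f$ close enough to~$g$ satisfies
$f(D)\subset I$ and $a(f,t)<b$ for all $t\in I$. Any such~$f$ with distinct
values at the vertices is the required PL Morse function.
\end{proof}

\begin{remark}
The proof applies unchanged to any complete manifold in which
$\vol_n(B(x,9r))\leq\mu\vol_n(B(x,r))$ and $\vol_n(B(x,r))\leq\nu r^n$ for all
$x$ and~$r$. The constant $9^{n+2}$ is then replaced by $41\mu\,\nu^{1/n}$.
\end{remark}

As in~\cite{Sab}, the passage to minimal hypersurfaces relies on the min-max
theorem of Almgren, Pitts and Schoen--Simon~\cite{Pitts,SS}. We use the
following form of it; see \cite[\S2.1]{Li} with $p=1$. Let $M$ be closed, of
dimension $n\geq3$. Consider the noncontractible loops of mod~$2$
$(n-1)$-cycles which are continuous in the flat topology and have no
concentration of mass, meaning that their mass in $r$-balls tends uniformly to
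zero with~$r$. Then the infimum over these loops of the maximal mass is
positive. It equals the mass of a stationary integral varifold whose support is
a smooth embedded minimal hypersurface outside a closed set of Hausdorff
dimension at most~$n-8$.

\begin{proof}[Proof of Theorem~\ref{theo:minimal}]
Let $f$ be given by Theorem~\ref{theo:main} with $D=M$. The sets $\{f\leq t\}$
grow from $\emptyset$ to~$M$ with continuously varying volume. Their boundaries
therefore form a flat-continuous noncontractible loop of mod~$2$ cycles. These
cycles have mass at most $\vol_{n-1}(f^{-1}(t))$, and by~\eqref{eq:crude} there
is no concentration of mass. The support~$S$ of the min-max varifold has volume
at most the mass of the varifold, which gives the stated bound.
\end{proof}

\end{document}
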